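\documentclass[12pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amsmath, amssymb, hyperref, times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\numberwithin{equation}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}

\begin{document}

\title[Rigidity for the Liouville equation]{A maximum principle proof of rigidity for the Liouville equation on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cai and Lai showed that a complete surface with nonnegative Gauss curvature is the Euclidean plane if it carries a finite total curvature solution of $\Delta u+e^{2u}=0$ with $u\geq -2\ln r+o(\ln r)$. We give a short proof, which consists of Bochner's formula and one application of the maximum principle. It involves no isoperimetric inequality, no uniformization and no integral estimate. It also determines the solution, and it does not use the finiteness of the total curvature.
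\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Chen and Li~\cite{CL} says that the solutions of $\Delta u+e^{2u}=0$ on the Euclidean plane $(\mathbb{R}^2,g_0)$ with $\int_{\mathbb{R}^2}e^{2u}dx<\infty$ are the functions
\begin{align}\label{bubble}
u(x)=\ln\frac{2\lambda}{1+\lambda^2|x-p|^2},\qquad \lambda>0,\ p\in\mathbb{R}^2.
\end{align}
For these, $e^{2u}g_0$ is the round metric in stereographic coordinates. Many other solutions exist when the integral is infinite; see~\cite{EGLX}.

Catino and Monticelli~\cite{CM} took up this equation, along with its higher dimensional counterparts, on manifolds with nonnegative Ricci curvature. They found that the existence of a slowly decaying solution can force the manifold to be Euclidean.

To describe the two dimensional case, let $(M,g)$ be a smooth, connected, complete surface without boundary, with Gauss curvature $K\geq0$. Let $r$ be the distance from a fixed point, and consider
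\begin{align}\label{EL}
\Delta_g u+e^{2u}=0\quad\text{on } M.
\end{align}
Solutions are of class $C^2$, hence smooth. The integral $\int_Me^{2u}dg$ is called the \textit{total curvature} of $u$. The purpose of this note is to give a simple proof of the following theorem.

\begin{theorem}\label{T}
Let $(M,g)$ be a complete surface with nonnegative Gauss curvature, and let $u$ be a solution of \eqref{EL} such that
\begin{align}\label{lower}
u(x)\geq-2\ln r(x)+o(\ln r(x))\quad\text{as } r(x)\to\infty.
\end{align}
Then $(M,g)$ is isometric to $(\mathbb{R}^2,g_0)$, and $u$ is of the form \eqref{bubble}.

The coefficient $-2$ cannot be lowered: for each $\gamma<-2$, some nonflat complete surface with $K\geq 0$ carries a solution of finite total curvature with $u\sim\gamma\ln r$.
\end{theorem}

For solutions of finite total curvature, this is the main theorem of Cai and Lai \cite[Theorem 2]{CaL}, which improved on~\cite{CM}. They uniformize $M$, bound the total curvature from above by logarithmic potential theory, bound it from below by a level set argument, and conclude from the equality case of Brendle's isoperimetric inequality~\cite{B}. Recently Cai~\cite{C} obtained the upper bound more quickly, from a capacity estimate of Catino, Monticelli and Roncoroni~\cite{CMR}. In this way he removed the finiteness assumption, and treated the $n$-Laplacian as well. So the statement of Theorem~\ref{T} is known. Cai's proof, the shortest we know of, still depends on Brendle's inequality and its equality case, and it identifies $u$ by quoting the Euclidean classification.

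A second approach, due to Ciraolo, Farina and Polvara~\cite{CFP}, is to show that the function $P=\Delta_g(e^{-u})$ is constant. Ou~\cite{O} observed that $\ln P$ is subharmonic. He, and then Ciraolo, Farina and Gatti~\cite{CFG}, combined this with integral estimates for $P$ and Liouville theorems of Karp~\cite{K}. These results fall short of \eqref{lower}. On a surface of quadratic area growth, the best of them allows a remainder $-F(r)^\beta$, where $0<\beta<1$ and $F$ is nondecreasing with $\int^\infty\frac{dt}{tF(t)}=\infty$. This excludes $-\ln r/\ln\ln r$, for example.

We start from the same function $P$ and from Ou's observation, which is reproved in Lemma~\ref{L1}. Our contribution is Lemma~\ref{L2}, a pointwise estimate that replaces both the integral estimates and Karp's theorems, and that gives the full range \eqref{lower} at once. It combines classical devices. Adding a multiple of the solution to a weighted gradient term is Bernstein's technique. The weight comes from the hyperbolic metric on a disc with one cone point, as in the Schwarz lemmas of Ahlfors~\cite{A} and Heins~\cite{H}. The cut locus is handled by Calabi's argument~\cite{Ca}.

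The proof occupies the next section. Besides Bochner's formula, it uses two textbook facts (see~\cite{P}). If $K\geq0$, the distance $d_q$ from a point $q$ satisfies $\Delta_g d_q\leq1/d_q$ away from $q$ and its cut locus. If $K\equiv0$, then $\exp_q:T_qM\to M$ is a Riemannian covering.

\section{Proof of the main theorem}

From now on $\Delta=\Delta_g$. Given a solution $u$ of \eqref{EL}, put
\[
v=e^{-u},\qquad P=\Delta v,\qquad E=\nabla^2v-\frac P2\,g.
\]
Since $\Delta v=v(|\nabla u|^2-\Delta u)$, the equation becomes
\begin{align}\label{Ev}
vP=1+|\nabla v|^2.
\end{align}
In particular $P>0$. The plan is to prove that $P(x)\leq P(o)$ for any two points $x$ and $o$. Then $P$ is constant, and the first lemma will show that $E$ and $K$ vanish.

\begin{lemma}[Ciraolo--Farina--Polvara, Ou]\label{L1}
We have
\begin{align}\label{Bochner}
v\Delta P=2|E|^2+2K|\nabla v|^2,
\end{align}
and $\Delta\ln P\geq0$.
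\end{lemma}

\begin{proof}
Take the Laplacian of \eqref{Ev}. By Bochner's formula,
\[
v\Delta P+2\langle\nabla v,\nabla P\rangle+P^2
=2|\nabla^2v|^2+2\langle\nabla v,\nabla P\rangle+2K|\nabla v|^2.
\]
This is \eqref{Bochner}, because $|E|^2=|\nabla^2v|^2-P^2/2$.

The gradient of \eqref{Ev} gives $v\nabla P=2E(\nabla v)$. Being symmetric and trace free in dimension two, $E$ has eigenvalues $\pm|E|/\sqrt2$. Hence, by \eqref{Bochner} and \eqref{Ev},
\[
v^2|\nabla P|^2=2|E|^2|\nabla v|^2\leq(v\Delta P)(vP).
\]
Thus $P\Delta P\geq|\nabla P|^2$, that is, $\Delta\ln P\geq0$.
\end{proof}

The next lemma is the key step. When $P$ is multiplied by a suitable weight, the Laplacian of the product is bounded below by a constant multiple of $-P$. Since $\Delta v=P$, adding a multiple of $v$ makes up for this loss.

\begin{lemma}\label{L2}
Let $o\in M$ be any point, let $r=d(o,\cdot)$, and write $B_t=\{r\leq t\}$. For $a>1$ and $R>0$, set
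\[
\zeta(t)=t\sinh\Big(a\ln\frac Rt\Big)=\frac12\big(R^at^{1-a}-R^{-a}t^{1+a}\big).
\]
Then, whenever $0<\rho<r(x)<R$,
\begin{align}\label{key}
\zeta(r(x))^2P(x)\leq\zeta(\rho)^2\max_{B_\rho}P+3a^2\max_{B_R}v.
\end{align}
\end{lemma}

\begin{proof}
On $(0,R)$ the function $\zeta$ is positive and decreasing, and $\zeta(R)=0$. For $h=\ln\zeta$ we have $th'=1-a\coth(a\ln\frac Rt)$, so that
\begin{align}\label{ODE}
h'<0,\qquad h''+\frac{h'}{t}=-\frac{a^2}{\zeta^2}.
\end{align}
We claim that
\[
\Phi=\zeta(r)^2P+3a^2v
\]
has no local maximum in $\{0<r<R\}$. Granting this, the maximum of $\Phi$ on the compact set $\{\rho\leq r\leq R\}$ is attained where $r=\rho$ or $r=R$, and \eqref{key} follows.

Suppose that $y$ is such a local maximum, and assume first that $y$ is not in the cut locus of $o$. Apply the inequality $\Delta e^f\geq e^f\Delta f$ to $f=2h(r)+\ln P$. Lemma~\ref{L1}, the comparison $\Delta r\leq1/r$ and \eqref{ODE} give, at $y$,
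\begin{align}\label{comp}
\Delta\Phi\geq2\zeta^2P\,(h''+h'\Delta r)+3a^2P\geq-2a^2P+3a^2P>0.
\end{align}
This is impossible at a local maximum.

If $y$ is in the cut locus, take a unit speed minimizing geodesic $\sigma$ from $o$ to $y$. For small $\tau>0$, let $r_\tau=\tau+d(\sigma(\tau),\cdot)$. Then $r_\tau\geq r$, with equality at $y$. Also $y$ is not in the cut locus of $\sigma(\tau)$, so $r_\tau$ is smooth near $y$ and $\Delta r_\tau(y)\leq1/(r(y)-\tau)$. As $\zeta$ is decreasing, $\Phi_\tau=\zeta(r_\tau)^2P+3a^2v$ has a local maximum at $y$ too. The computation \eqref{comp} now gives, at $y$,
\[
0\geq\Delta\Phi_\tau\geq2\zeta^2P\Big(h''+\frac{h'}{r-\tau}\Big)+3a^2P.
\]
The right side tends to $a^2P(y)>0$ as $\tau\to0$, which is again a contradiction.
\end{proof}

The assumption on $u$ is needed only to discard the last term of \eqref{key}.

\begin{proposition}\label{Pconst}
If $u$ satisfies \eqref{lower}, then $P$ is constant.
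\end{proposition}

\begin{proof}
By \eqref{lower}, for each $\epsilon>0$ there is a constant $C$ with $v\leq C(1+r)^{2+\epsilon}$ on $M$. By the triangle inequality, this property does not depend on the base point of $r$. So we may take any two distinct points $o$ and $x$, use $o$ as the base point, and have
\[
\lim_{R\to\infty}R^{-2a}\max_{B_R}v=0\quad\text{for every } a>1.
\]
Fix $a>1$ and $0<\rho<r(x)$. Multiply \eqref{key} by $4R^{-2a}$ and let $R\to\infty$. Since $2R^{-a}\zeta(t)\to t^{1-a}$, we obtain
\[
r(x)^{2-2a}P(x)\leq\rho^{2-2a}\max_{B_\rho}P.
\]
Letting first $a\to1$ and then $\rho\to0$ gives $P(x)\leq P(o)$. As $o$ and $x$ are arbitrary, $P$ is constant.
\end{proof}

What remains is a simple case of Tashiro's theorem~\cite{T}, which we prove directly, and the examples.

\begin{proof}[Proof of Theorem~\ref{T}]
By Proposition~\ref{Pconst}, $P\equiv2\lambda$ for some $\lambda>0$. Then \eqref{Bochner} yields
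\[
\nabla^2v=\lambda g,\qquad K|\nabla v|^2=0.
\]
Thus $v''=\lambda$ along every unit speed geodesic, so that $v\geq v(o)-|\nabla v(o)|r+\lambda r^2/2$, where $o$ is the base point of $r$. Hence $v$ attains its minimum at some point $p$. There $v(p)=1/(2\lambda)$ by \eqref{Ev}, and therefore
\begin{align}\label{quad}
v(\exp_p\xi)=\frac{1+\lambda^2|\xi|^2}{2\lambda}\quad\text{for all }\xi\in T_pM.
\end{align}
Since $\exp_p$ is onto, \eqref{quad} shows that $\nabla v\neq0$ on $M\setminus\{p\}$. So $K$ vanishes there, and by continuity everywhere. Consequently $\exp_p$ is a Riemannian covering. By \eqref{quad}, the only preimage of $p$ is $\xi=0$. Hence $\exp_p$ is an isometry, and \eqref{quad} is exactly \eqref{bubble}.

For the last assertion we verify the examples of Cai and Lai~\cite{CaL}. Given $\gamma<-2$, let $s=\frac{\gamma}{2\gamma+2}\in(\frac12,1)$, and define on $\mathbb{R}^2$
\[
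g=s(1+|x|^2)^{2s-2}g_0,\qquad u=\ln2-s\ln(1+|x|^2).
\]
From $\Delta_{g_0}\ln(1+|x|^2)=4(1+|x|^2)^{-2}$ we find
\[
K=\frac{4(1-s)}{s(1+|x|^2)^{2s}}>0,\qquad
\Delta_gu=-\frac{4}{(1+|x|^2)^{2s}}=-e^{2u},
\]
and the total curvature of $u$ is $4\pi s$. The distance from the origin is
\[
r(x)=\sqrt s\int_0^{|x|}(1+t^2)^{s-1}dt\sim\frac{\sqrt s}{2s-1}|x|^{2s-1}.
\]
It tends to infinity with $|x|$, so $g$ is complete. Finally, $u/\ln r\to-\frac{2s}{2s-1}=\gamma$.
\end{proof}

We end with a remark on the solutions not covered by Theorem~\ref{T}. Unless $(M,g)$ is the plane and $u$ is of the form \eqref{bubble}, there are points with $P(x)>P(o)$. Taking $\rho$ small and then $a$ close to $1$, we have $r(x)^{2-2a}P(x)>\rho^{2-2a}\max_{B_\rho}P$. Then \eqref{key} provides a constant $C$ such that
\[
\min_{B_R}u\leq-2a\ln R+C\quad\text{for all large } R.
\]
So rigidity already holds if $\min_{B_R}u\geq-2\ln R+o(\ln R)$ along a single sequence of radii tending to infinity.

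\end{document}
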